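\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hmargin=2.8cm,bmargin=2.8cm,tmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\tr}{tr}

\title{Disjoint supports and unitarily equivalent minimal Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

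\begin{document}

\begin{abstract}
Belishev asked whether a shape is determined by the unitary equivalence class of its minimal Laplacian, the closure of the Laplacian on test functions. This is also known as Kac' problem with augmented data. A positive answer has been available only for a generic class of shapes, even in the plane.

We give a positive answer for all bounded planar domains which are regular in topology, for all smooth bounded domains in $\R^3$, and for convex polytopes in every dimension. We show that the intertwining operator automatically preserves the disjointness of certain supports, and that this partial locality is enough to produce an isometry. As a consequence, no invertible operator intertwines both the Dirichlet and the Neumann Laplacians of two non-congruent planar Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Eigenvalues alone do not determine a drum. Gordon, Webb and Wolpert \cite{GWW} settled Kac' question \cite{Kac} by exhibiting non-congruent polygons whose Dirichlet Laplacians are unitarily equivalent. One is thus led to look for a finer unitary invariant which does determine the shape.

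Belishev \cite{B} proposed the \emph{minimal Laplacian}, the closure in $L^2(\Omega)$ of the Laplacian on $C_c^\infty(\Omega)$. Its domain is $H^2_0(\Omega)$. It is symmetric but not self-adjoint, and so has invariants other than a list of eigenvalues. For Euclidean domains his question reads as follows. Suppose $U:L^2(\Omega_1)\to L^2(\Omega_2)$ is unitary and
\begin{equation}
\label{eq:intertwining}
	U H^2_0(\Omega_1)=H^2_0(\Omega_2),\qquad \Delta(Uf)=U(\Delta f)\quad\text{for all } f\in H^2_0(\Omega_1).
\end{equation}
Must $\Omega_1$ and $\Omega_2$ be congruent? No identification of the two boundaries is given, and $U$ is not assumed to respect positivity or supports. Belishev and Vakulenko \cite{BV} put this in the form of \emph{Kac' problem with augmented data}: one knows the Dirichlet eigenvalues, together with the subspace of $\ell^2$ formed by the Fourier coefficients of the harmonic functions.

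In \cite{B,BV} the answer is shown to be positive for a generic class of shapes, called \emph{simple}. The points of $\Omega$ are rebuilt from the sets which arise from the boundary layers by set operations and by taking metric neighbourhoods, and these sets are required to tell points apart. They cannot do so if $\Omega$ has a symmetry. They may also fail in the absence of symmetry: in a thin strip of constant width around a smooth closed curve, they detect nothing but the distance to the boundary. To our knowledge the question has remained open without the genericity assumption, even in the plane. Nor is the assumption a technicality, since for Riemannian surfaces the answer is negative (Remark~\ref{rem:sunada}).

Our starting point is an idea of Arendt and Kennedy \cite{AK}. The operators behind the known isospectral drums are sums of overlapping local isometries, and they showed that the overlap is what allows non-congruence. An operator which preserves disjoint supports is a weighted composition operator. If it commutes with the Laplacian on test functions, the underlying map is a local isometry. Its behaviour at the boundary then makes the isometry global.

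We will take the same three steps, but without any hypothesis on supports. Condition \eqref{eq:intertwining} by itself forces $U$ to preserve the disjointness of functions supported at different distances from the boundary. In general $U$ is not disjointness-preserving (Example~\ref{ex:disc}), and our task is to manage with this one-dimensional piece of locality. Write $\delta$ for the distance to the boundary. Then $U$ commutes with multiplication by $e^{is\delta^2/h}$, which deflects a wave packet of wavelength $h$ in the direction $\nabla\delta$ without displacing it. In the plane these deflections sweep out essentially all directions of travel, and this yields the local isometry.

Section~\ref{sec:notation} contains the definitions and the equivalent forms of the problem, and Section~\ref{sec:layers} the statement about supports. In Section~\ref{sec:finite} we treat the case where only finitely many pieces can overlap; here $U$ is a linear combination of congruences. To deal with infinite overlap we pass to phase space in Section~\ref{sec:phase}. We apply this to planar domains in Section~\ref{sec:plane}, and to domains in $\R^3$ in Section~\ref{sec:space}. The main conclusions may be summarised as follows.

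\begin{theorem}
\label{thm:main}
Suppose $\Omega_1,\Omega_2\subset\R^d$ are bounded, connected open sets, each equal to the interior of its closure, whose minimal Laplacians are unitarily equivalent. Assume that
\begin{itemize}
\item[(1)] $d=2$, or
\item[(2)] $d=3$ and both sets have $C^\infty$ boundary, or
\item[(3)] $\Omega_1$ is a convex polytope.
\end{itemize}
Then $\Omega_1$ and $\Omega_2$ are congruent.
\end{theorem}

Theorems~\ref{thm:finite} and~\ref{thm:rank} give further sufficient conditions in every dimension. We do not know whether the conclusion holds for all domains when $d\geq4$, or for all non-smooth domains when $d=3$.

Theorem~\ref{thm:main} also bears on Kac' original problem. Arendt, ter Elst and Kennedy \cite{AEK} showed, for one of the standard isospectral pairs, that no superposition of isometries of the tiles gives a similarity of the Dirichlet and the Neumann Laplacians at the same time. By Corollary~\ref{cor:kac}, this is so for every non-congruent pair of planar Lipschitz domains and every invertible operator.

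Several of our tools are borrowed. The mechanism of Section~\ref{sec:layers} is that of Belishev's boundary control method \cite{B}; we give a proof which needs no smoothness. Section~\ref{sec:finite} rests on \cite[Lemma~3.3]{AK}, which goes back to \cite{A}. Section~\ref{sec:phase} uses standard properties of coherent states and semiclassical measures \cite{LP}. The idea of studying an intertwining operator through a relation between phase spaces appears in work of Zelditch \cite{Z}, where the operator is assumed to be a Fourier integral operator.

\section{Notation and Definitions}
\label{sec:notation}

Throughout, $d\geq2$, and a \emph{domain} is a non-empty, bounded, connected open set $\Omega\subset\R^d$ which is regular in topology, that is, $\Omega=\interior\overline\Omega$. Functions on $\Omega$ are extended by zero, so that $L^2(\Omega)\subset L^2(\R^d)$ and $H^2_0(\Omega)\subset H^2(\R^d)$. We put
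\begin{displaymath}
	\delta(x):=\dist(x,\R^d\setminus\Omega),\qquad \cK(\Omega):=\{f\in L^2(\Omega):\Delta f=0\text{ in }\Omega\}.
\end{displaymath}
Objects belonging to $\Omega_i$ carry the index $i$. We first compare the different forms of the problem.

\begin{proposition}
\label{prop:forms}
Let $\Omega_1,\Omega_2$ be domains.
\begin{itemize}
\item[(a)] A unitary operator $U$ satisfies \eqref{eq:intertwining} if and only if it intertwines the Dirichlet Laplacians and $U\cK(\Omega_1)=\cK(\Omega_2)$. In this case $|\Omega_1|=|\Omega_2|$.
\item[(b)] Suppose the domains are Lipschitz, and fix two different conditions among $u=0$ and $\partial_\nu u+\beta u=0$, $\beta\in\R$. If one bounded invertible operator $L^2(\Omega_1)\to L^2(\Omega_2)$ intertwines the Laplacians for both conditions, then there is a unitary operator satisfying \eqref{eq:intertwining}.
\end{itemize}
\end{proposition}

\begin{proof}
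(a) The Dirichlet Laplacian $\Delta^D$ is the Friedrichs extension of the minimal Laplacian, and $\cK(\Omega)$ is the orthogonal complement of the range of the latter. This gives one implication. That range is closed, by the Poincar\'e inequality, so $H^2_0(\Omega)=(\Delta^D)^{-1}\cK(\Omega)^\perp$. This gives the other. The volumes agree by Weyl's law.

(b) If $T$ intertwines two self-adjoint operators, then $T^*T$ commutes with the resolvent of the first. Hence the unitary operator $U=T(T^*T)^{-1/2}$ intertwines the Laplacians for both conditions. It remains to identify the intersection of the two operator domains. This consists of the $u\in H^1_0(\Omega)$ with $\Delta u\in L^2(\Omega)$ and $\partial_\nu u=0$. Extended by zero, these are the elements of $H^2(\R^d)$ supported in $\overline\Omega$, which form $H^2_0(\Omega)$ when $\Omega$ is Lipschitz.
\end{proof}

\begin{remark}
\label{rem:sunada}
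Consider two coverings of a compact manifold with boundary which are related as in Sunada's construction \cite{S}. Over a small open set of the base, the associated unitary operator is a constant matrix acting on the sheets. It therefore maps test functions onto test functions, and intertwines the minimal Laplacians. Such coverings need not be isometric, even for surfaces; see \cite{GHW}.
\end{remark}

We next introduce the functions which $U$ will be shown to respect. They are a truncated version of those used in \cite{B}.

\begin{definition}
\label{def:eikonal}
The \emph{eikonals} of $\Omega$ form the smallest family of functions on $\R^d$ which contains $\delta$ and is closed under the following operation. Given eikonals $\phi^1,\dots,\phi^k$, an open set $O\subset\R^k$ and $r>0$, form
\begin{displaymath}
	\min\{r,\dist(\cdot,W)\},\qquad\text{where } W=\{\delta>r\}\cap\{(\phi^1,\dots,\phi^k)\in O\}.
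\end{displaymath}
Eikonals $\phi_1$ of $\Omega_1$ and $\phi_2$ of $\Omega_2$ \emph{correspond} if they are obtained by the same sequence of operations. We write $\rho_r:=\min\{r,\dist(\cdot,\{\delta>r\})\}$.
\end{definition}

Eikonals are bounded and Lipschitz. If $\phi$ is an eikonal, then $\phi^2-|x|^2$ is an infimum of concave functions, so $\phi^2$ is \emph{semiconcave}. We will use two standard facts about semiconcave functions \cite{CS}:
\begin{itemize}
\item[(S1)] the gradient is continuous on the set where it exists;
\item[(S2)] at a local minimum of a finite sum of semiconcave functions, each summand is differentiable.
\end{itemize}

From now on, $\Omega_1$ and $\Omega_2$ are domains and $U$ is a unitary operator satisfying \eqref{eq:intertwining}.

\section{Intertwining operators and disjoint supports}
\label{sec:layers}

In this section we show that $U$ preserves the disjointness of supports which are separated by eikonals. Let $C(s):=\cos(s\sqrt{-\Delta})$ on $L^2(\R^d)$, and for $W\subset\R^d$ put $W^t:=\{\dist(\cdot,W)<t\}$. The first lemma is a classical case of unique continuation; the short proof uses a device familiar from Helgason's support theorem.

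\begin{lemma}
\label{lem:wave}
Let $W\subset\R^d$ be open, $t>0$ and $f\in L^2(\R^d)$. Then $f=0$ on $W^t$ if and only if $C(s)f=0$ on $W$ for all $|s|<t$. Equivalently, $L^2(W^t)$ is the closed span of the spaces $C(s)L^2(W)$, $|s|<t$.
\end{lemma}

\begin{proof}
One implication is finite propagation speed. For the other, let $k\in C_c^\infty(B(0,t))$ be radial, and let $\psi(s)$ be its integral over the hyperplane $\{x_1=s\}$. Then $\hat k(\xi)=\int\psi(s)\cos(s|\xi|)\,ds$, so $k*f=\int\psi(s)C(s)f\,ds$ vanishes on $W$. Thus $(\partial^\alpha k)*f(x_0)=0$ for all $\alpha$ and all $x_0\in W$.

Let $\kappa\in C^\infty(\R)$ vanish near $[t^2,\infty)$; any such function is the derivative of another one. The identity
\begin{displaymath}
	2z_jz^\alpha\kappa'(|z|^2)=\partial_j\big(z^\alpha\kappa(|z|^2)\big)-(\partial_jz^\alpha)\kappa(|z|^2)
\end{displaymath}
shows by induction that each $z^\alpha\kappa(|z|^2)$ is a linear combination of functions $\partial^\beta k$. Hence all moments of $f(x_0-z)\kappa(|z|^2)$ vanish, and $f=0$ on $B(x_0,t)$. The last statement follows by taking orthogonal complements.
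\end{proof}

\begin{proposition}
\label{prop:layers}
If $\phi_1$ and $\phi_2$ are corresponding eikonals, then
\begin{equation}
\label{eq:layers}
	U(\phi_1f)=\phi_2\,Uf\qquad\text{for all } f\in L^2(\Omega_1).
\end{equation}
\end{proposition}

\begin{proof}
1. Let $r>0$ and $f\in C_c^\infty(\{\delta_1>r\})$. For $|s|\leq r$, the smooth functions $C(s)f$ are supported in a fixed compact subset of $\Omega_1$. By \eqref{eq:intertwining}, $v(s):=UC(s)f$ is a smooth curve in $H^2(\R^d)$ with $v''=\Delta v$, $v(0)=Uf$ and $v'(0)=0$. By uniqueness for the wave equation, and then by density,
\begin{equation}
\label{eq:wave-intertwining}
	UC(s)f=C(s)Uf\qquad\text{for all } f\in L^2(\{\delta_1>r\}),\ |s|\leq r.
\end{equation}

2. The left-hand side of \eqref{eq:wave-intertwining} vanishes on $W:=\R^d\setminus\overline\Omega_2$. Since $\Omega_2$ is regular in topology, $W^r=\{\delta_2<r\}$, and Lemma~\ref{lem:wave} shows that $Uf=0$ there. The set $\{\delta_2=r\}$ is null, as $|\nabla\delta_2|=1$ almost everywhere in $\Omega_2$. So $U$ maps $L^2(\{\delta_1>r\})$ into $L^2(\{\delta_2>r\})$, and the same argument applies to $U^{-1}$. Thus $U$ intertwines the spectral projections of the multiplication operators $\delta_1$ and $\delta_2$. This is \eqref{eq:layers} for $\phi=\delta$.

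3. Suppose \eqref{eq:layers} holds for the eikonals used to define the sets $W_1,W_2$ in Definition~\ref{def:eikonal}. The joint spectral theorem gives $UL^2(W_1)=L^2(W_2)$. By \eqref{eq:wave-intertwining} and Lemma~\ref{lem:wave}, $UL^2(W_1^t)=L^2(W_2^t)$ for $0<t\leq r$. This is \eqref{eq:layers} for $\min\{r,\dist(\cdot,W_i)\}$, and the claim follows by induction.
\end{proof}

\begin{example}
\label{ex:disc}
Let $\Omega_1=\Omega_2$ be a disc centred at the origin. Multiplying the angular Fourier modes by arbitrary constants of modulus one defines a unitary operator satisfying \eqref{eq:intertwining}. It preserves supports in the radial variable, but in general it spreads a function over a whole annulus.
\end{example}

The function $\delta$ also supplies the step from local to global. The argument is the one which concludes the proof of \cite[Theorem~4.1]{AK}.

\begin{lemma}
\label{lem:boundary}
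If $\tau$ is an isometry of $\R^d$ with $\delta_2\circ\tau=\delta_1$ on $\Omega_1$, then $\tau(\Omega_1)=\Omega_2$.
\end{lemma}

\begin{proof}
We have $\tau(\Omega_1)\subset\Omega_2$, and by continuity $\tau(\partial\Omega_1)$ does not meet $\Omega_2$. So $\tau(\Omega_1)$ is open and closed in the connected set $\Omega_2$.
\end{proof}

\section{Intertwining operators with finite overlap}
\label{sec:finite}

For $x,x'\in\Omega_1$ we write $x\sim x'$ if every eikonal takes the same value at both points. If the equivalence classes are finite, then $U$ splits locally into finitely many disjointness-preserving pieces. To each of these we can apply the following result.

\begin{lemma}[\cite{AK}, Lemma 3.3]
\label{lem:AK}
Let $\omega,\omega'\subset\R^d$ be open, with $\omega$ connected, and let $w:\omega\to\C\setminus\{0\}$ and $\sigma:\omega\to\omega'$ be continuous. If $\Delta(w\cdot g\circ\sigma)=w\cdot(\Delta g)\circ\sigma$ in the sense of distributions for all $g\in C_c^\infty(\omega')$, then $w$ is constant and $\sigma$ is the restriction of an isometry of $\R^d$.
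\end{lemma}

\begin{theorem}
\label{thm:finite}
Suppose the points of $\Omega_1$ whose class is finite do not form a null set. Then there are isometries $\tau_1,\dots,\tau_N$ with $\tau_j(\Omega_2)=\Omega_1$ and constants $c_j\in\C$ such that
\begin{displaymath}
	Uf=\sum_{j=1}^Nc_j\,f\circ\tau_j\qquad\text{for all } f\in L^2(\Omega_1).
\end{displaymath}
In particular, the domains are congruent, and if $\Omega_1$ has no symmetries, then $U$ is disjointness-preserving.
\end{theorem}

\begin{proof}
1. If $g\in C^\infty(\R^d)$ and $f\in C_c^\infty(\Omega_1)$, then $\langle U^*g,\Delta f\rangle=\langle g,\Delta Uf\rangle=\langle\Delta g,Uf\rangle$, where $U^*g$ means $U^*(g|_{\Omega_2})$. Thus
\begin{equation}
\label{eq:adjoint}
	\Delta(U^*g)=U^*(\Delta g)\qquad\text{in }\Omega_1.
\end{equation}
For a polynomial $q$, the function $U^*q$ is therefore polyharmonic, and hence real analytic. We set $\ell_x(q):=(U^*q)(x)$ for $x\in\Omega_1$.

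2. Choose a sequence of eikonals of $\Omega_1$ which is uniformly dense among all of them. It defines a map $\Phi_1:\Omega_1\to\R^\N$ whose fibres are the classes; the corresponding eikonals define $\Phi_2$. By Proposition~\ref{prop:layers}, $U$ intertwines multiplication by $F\circ\Phi_1$ and by $F\circ\Phi_2$ for all bounded Borel functions $F$. Disintegrating Lebesgue measure along the fibres, we obtain that $U$ is a direct integral of unitary operators $L^2(m_{1,s})\to L^2(m_{2,s})$, where $m_{i,s}$ is carried by $\Phi_i^{-1}(s)$. Whenever the first space is finite-dimensional, so is the second, and $m_{2,s}$ has finite support. Hence there are $N$ and a non-null set $E\subset\Omega_1$ such that
\begin{equation}
\label{eq:atoms}
	\ell_x(q)=\sum_{j=1}^Nw_j(x)\,q(\sigma_j(x))\qquad\text{for all polynomials } q
\end{equation}
and all $x\in E$, with $w_j(x)\neq0$ and distinct points $\sigma_j(x)\in\R^d$. Here $N\geq1$, since otherwise $U^*=0$ by analyticity. Shrinking $E$, we may assume that one linear form $\lambda$ with rational coefficients separates these points for all $x\in E$. Pick $x_0\in E$ such that $E$ meets each neighbourhood of $x_0$ in a non-null set.

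3. We claim that \eqref{eq:atoms} holds on a ball $B$ around $x_0$, with analytic $w_j$ and $\sigma_j$. The matrix $(\ell_x(\lambda^{a+b}))_{0\leq a,b<N}$ is invertible for $x\in E$, by a Vandermonde factorisation, and hence also for $x$ near $x_0$. So there is a unique monic polynomial $P_x$ of degree $N$ with $\ell_x(\lambda^aP_x(\lambda))=0$ for $0\leq a<N$, and it depends analytically on $x$. For $x\in E$ its roots are the numbers $\lambda(\sigma_j(x))$. Near $x_0$ the roots are thus simple and analytic in $x$. Let $L_{j,x}$ be the associated Lagrange polynomials, let $y$ denote the variable of $q$, and set
\begin{displaymath}
	w_j(x):=\ell_x(L_{j,x}(\lambda)),\qquad \sigma_j(x):=\ell_x\big(y\,L_{j,x}(\lambda)\big)/w_j(x).
\end{displaymath}
These functions are analytic near $x_0$, and on $E$ they agree with the previous ones up to order. Since $E\cap B$ is not null, each $\sigma_j$ takes values in $\R^d$, and \eqref{eq:atoms} holds on all of $B$.

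4. By polynomial approximation, $U^*g=\sum_jw_j\cdot g\circ\sigma_j$ on $B$ for all $g\in C^\infty(\R^d)$. Shrink $B$ so that no $w_j$ vanishes and the sets $\sigma_j(B)$ lie in disjoint open sets $\omega_j$. For $g\in C_c^\infty(\omega_j)$ only one term survives. By \eqref{eq:adjoint} and Lemma~\ref{lem:AK}, each $w_j$ is constant and each $\sigma_j$ extends to an isometry. By analyticity, \eqref{eq:atoms} now holds on all of $\Omega_1$. Hence $U^*g=\sum_jw_j\,g\circ\sigma_j$ on $\Omega_1$ for all $g\in C(\R^d)$.

Since $U^*(\delta_2g)=\delta_1U^*g$, we obtain $\sum_jw_j(\delta_2\circ\sigma_j-\delta_1)\,g\circ\sigma_j=0$ on $\Omega_1$. The points $\sigma_j(x)$ are distinct for a dense set of $x$, so $\delta_2\circ\sigma_j=\delta_1$ on $\Omega_1$ for each $j$. By Lemma~\ref{lem:boundary}, we may take $\tau_j=\sigma_j^{-1}$ and $c_j=\overline{w_j}$.
\end{proof}

Together with Theorem~\ref{thm:finite}, the next statement proves case (3) of Theorem~\ref{thm:main}.

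\begin{proposition}
\label{prop:polytope}
Every convex polytope $\Omega_1$ satisfies the assumption of Theorem~\ref{thm:finite}.
\end{proposition}

\begin{proof}
1. We claim that if $x\sim x'$ and $|x-z|<r:=\delta(x)/2$, then there is $z'\sim z$ with $|x'-z'|\leq|x-z|$. Let $(\phi^j)$ be the dense sequence of eikonals used above, and put
\begin{displaymath}
	W_k:=\{\delta>r\}\cap\{|\phi^j-\phi^j(z)|<1/k\text{ for all } j\leq k\}.
\end{displaymath}
Then $z\in W_k$. As $\min\{r,\dist(\cdot,W_k)\}$ is an eikonal, $\dist(x',W_k)\leq|x-z|$. Letting $k\to\infty$, we obtain $z'$ by compactness.

Call a set \emph{saturated} if it is a union of classes. By the claim, if $X$ is saturated and relatively compact in $\Omega_1$, then $\overline X$ is saturated, and so is $\{\dist(\cdot,X)=t\}$ for all small $t$.

2. Say that $X\subset\Omega_1$ is \emph{of type $k$} if it is a non-empty finite disjoint union of compact convex $k$-polytopes, and both $X$ and its relative boundary $\partial X$ are saturated. For small $r$ the set $\{\delta\geq r\}$ is of type $d$. We show by induction that in a set $X$ of type $k$, the points with finite class do not form a null set for $k$-dimensional measure. For $k=0$ this is clear.

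Let $k\geq1$. For small $t$, the set $X_t:=\{x\in X:\dist(x,\partial X)\geq t\}$ is again of type $k$. For small $\varepsilon$, the saturated set
\begin{displaymath}
	X':=\{x\in\partial X_t:\dist(x,X_{t+\varepsilon})=\varepsilon\}
\end{displaymath}
consists of one convex $(k-1)$-polytope in the relative interior of each facet of $X_t$. Its relative boundary $X'\cap\overline{\partial X_t\setminus X'}$ is saturated, so $X'$ is of type $k-1$. Hence the points of $\partial X_t$ with finite class are not null for $(k-1)$-dimensional measure. The coarea formula in $t$ completes the induction.
\end{proof}

\section{Intertwining operators in phase space}
\label{sec:phase}

When the classes are infinite, $U$ need not split as above. We therefore replace its kernel by a set $\cR$ of pairs of positions and momenta. Roughly speaking, $(x,\xi,y,\eta)\in\cR$ if $U$ sends part of a wave packet at $x$ with momentum $\xi$ to one at $y$ with momentum $\eta$. The following proposition contains all that we need to know about this set.

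\begin{proposition}
\label{prop:relation}
There is a relatively closed set $\cR\subset(\Omega_1\times\R^d)\times(\Omega_2\times\R^d)$ such that the following hold for all $(x,\xi,y,\eta)\in\cR$ and all corresponding eikonals $\phi_1,\phi_2$.
\begin{itemize}
\item[(a)] $|\xi|=|\eta|$ and $\phi_1(x)=\phi_2(y)$.
\item[(b)] $(x,\lambda\xi,y,\lambda\eta)\in\cR$ for all $\lambda\in\R$.
\item[(c)] If the segment $[x,x+t\xi]$ lies in $\Omega_1$, then $(x+t\xi,\xi,y+t\eta,\eta)\in\cR$.
\item[(d)] If $\psi_1:=\phi_1^2$ is differentiable at $x$ and $\psi_2:=\phi_2^2$ is differentiable at $y$, then
\begin{displaymath}
	(x,\xi+s\nabla\psi_1(x),y,\eta+s\nabla\psi_2(y))\in\cR\qquad\text{for all } s\in\R.
\end{displaymath}
\end{itemize}
Moreover,
\begin{itemize}
\item[(e)] if $E\subset\Omega_1\times\R^d$ has positive measure and $N\subset\R^d$ is null, then $\cR$ contains a point with $(x,\xi)\in E$ and $y\notin N$.
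\end{itemize}
\end{proposition}

\begin{proof}
1. Extend $U$ by zero to $L^2(\R^d)$. For $h>0$ and $z=(x,\xi)\in\R^{2d}$, put
\begin{displaymath}
	g_z(y):=(\pi h)^{-d/4}e^{i\xi\cdot(y-x)/h-|y-x|^2/2h},\qquad T_hf(z):=(2\pi h)^{-d/2}\langle f,g_z\rangle.
\end{displaymath}
Then $T_h:L^2(\R^d)\to L^2(\R^{2d})$ is an isometry. Let $\nu[f]:=|T_hf|^2dz$. Its two marginals are the distributions, in the state $f$, of the position and of the momentum $P:=-ih\nabla$, each convolved with a Gaussian of variance $h/2$. Define
\begin{displaymath}
	\mu_h:=(2\pi h)^{-d}|\langle Ug_z,g_w\rangle|^2\,dz\,dw=\nu[Ug_z](dw)\,dz.
\end{displaymath}
The marginals of $\mu_h$ have densities $\|Ug_z\|^2\leq1$ and $\|U^*g_w\|^2\leq1$. So along a sequence $h\to0$, which we fix, $\mu_h$ converges vaguely to a measure $\mu$ whose marginals are bounded by Lebesgue measure. Since $|\mu_h(a\otimes b)|\leq\|a\|_2\|b\|_2$, we have $\mu_h(a\otimes b)\to\mu(a\otimes b)$ for all $a,b\in L^2(\R^{2d})$.

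2. Fix $z=(x,\xi)$ with $x\in\Omega_1$, and let $\chi\in C_c^\infty(\Omega_1)$ equal $1$ near $x$. Then $f_h:=U(\chi g_z)$ satisfies $\|f_h\|\to1$ and $\|f_h-Ug_z\|\to0$. By \eqref{eq:intertwining} and \eqref{eq:layers},
\begin{align*}
	\|(P^2-|\xi|^2)f_h\|&=\|(P^2-|\xi|^2)\chi g_z\|\to0,\\
	\|(\phi_2-\phi_1(x))f_h\|&=\|(\phi_1-\phi_1(x))\chi g_z\|\to0.
\end{align*}
So $\nu[Ug_z]$ gives mass tending to $1$ to every neighbourhood of the compact set
\begin{displaymath}
	\{(y,\eta):y\in\overline\Omega_2,\ \phi_2(y)=\phi_1(x),\ |\eta|=|\xi|\}.
\end{displaymath}
By dominated convergence, the first marginal of $\mu$ equals Lebesgue measure on $\Omega_1\times\R^d$, and $\cR_0:=\supp\mu\cap\{x\in\Omega_1\}$ satisfies (a). It also satisfies (e), because $\mu(\{y\in N\})=0$.

3. For real $a\in L^2(\R^{2d})$ let $A_h(a):=T_h^*\,a\,T_h$. We use the inner product $\langle X,Y\rangle_h:=(2\pi h)^d\tr(Y^*X)$ on Hilbert--Schmidt operators. For bounded $X$ we have
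\begin{equation}
\label{eq:HS}
	\|XA_h(a)\|_h^2\leq\|XT_h^*a\|_h^2=\int a(z)^2\|Xg_z\|^2\,dz,\qquad
	\langle XA_h(a)X^*,A_h(b)\rangle_h=\iint a(z)b(w)\,\nu[Xg_z](dw)\,dz.
\end{equation}
In particular, $\mu_h(a\otimes b)=\langle UA_h(a)U^*,A_h(b)\rangle_h$.

Let $V=V(h)$ be unitary, and let $\kappa$ be an almost everywhere defined, invertible, measure-preserving map of $\R^{2d}$. We say that $V$ \emph{follows} $\kappa$ if $\nu[Vg_z]$ tends weakly to the point mass at $\kappa(z)$ for almost every $z$. By \eqref{eq:HS} we then have $\langle VA_h(a)V^*,A_h(b)\rangle_h\to\int a\,(b\circ\kappa)$, first for $a,b\in C_c$ and then for $a,b\in L^2$. Take $b=a\circ\kappa^{-1}$ and use $\|A_h(a)\|_h\leq\|a\|_2$ to obtain
\begin{displaymath}
	\|VA_h(a)V^*-A_h(a\circ\kappa^{-1})\|_h\to0.
\end{displaymath}
Now suppose that $V_i$ follows $\kappa_i$, $i=1,2$, and that
\begin{equation}
\label{eq:almost}
	\|(UV_1-V_2U)g_z\|\to0\qquad\text{for all } z\in\supp a.
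\end{equation}
Then $\|(UV_1-V_2U)A_h(a)\|_h\to0$ by \eqref{eq:HS}, and hence
\begin{displaymath}
	\mu_h(a\otimes b)=\langle V_2UA_h(a)U^*V_2^*,V_2A_h(b)V_2^*\rangle_h
	=\langle UV_1A_h(a)V_1^*U^*,V_2A_h(b)V_2^*\rangle_h+o(1).
\end{displaymath}
Passing to the limit gives
\begin{equation}
\label{eq:invariance}
	\mu(a\otimes b)=\mu\big((a\circ\kappa_1^{-1})\otimes(b\circ\kappa_2^{-1})\big)\qquad\text{for all real } b\in L^2(\R^{2d}).
\end{equation}

4. Let $V_i$ be multiplication by $e^{is\psi_i/h}$. Then $UV_1=V_2U$ by \eqref{eq:layers}. Since $V_i^*PV_i=P+s\nabla\psi_i$, it follows from (S1) that $V_i$ follows $\kappa_i(x,\xi)=(x,\xi+s\nabla\psi_i(x))$. Apply \eqref{eq:invariance} to bump functions $a,b$ around the two components of a point of $\cR_0$. By (S1) again, $\cR_0$ satisfies (d).

Next let $V_1=V_2=e^{ith\Delta/2}$. The function $G(s):=e^{ish\Delta/2}g_z$ is a Gaussian of width $\sqrt{h(1+s^2)}$ centred at $x+s\xi$, with the same momentum distribution as $g_z$. So $V_i$ follows $(x,\xi)\mapsto(x+t\xi,\xi)$. Suppose $[x,x+t\xi]\subset\Omega_1$, and let $\chi\in C_c^\infty(\Omega_1)$ equal $1$ near this segment. For $s$ between $0$ and $t$, both $(1-\chi)G(s)$ and $(\partial_s-\frac{ih}2\Delta)\chi G(s)$ tend to zero in $L^2$, uniformly in $s$. By \eqref{eq:intertwining}, so does $(\partial_s-\frac{ih}2\Delta)U\chi G(s)$. Duhamel's formula yields $\|(UV_1-V_2U)g_z\|\to0$. The condition on the segment is open in $z$, so \eqref{eq:almost} holds for small bump functions $a$. Thus $\cR_0$ satisfies (c).

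5. Let $\cR$ be the closure, within $\{x\in\Omega_1\}$, of the set of all $(x,\lambda\xi,y,\lambda\eta)$ with $(x,\xi,y,\eta)\in\cR_0$ and $\lambda\neq0$. Properties (a), (b), (c) and (e) are immediate, and $y\in\Omega_2$ on $\cR$ because $\delta_2(y)=\delta_1(x)$. For (d), note that the points at which both $\psi_i$ are differentiable have full $\mu$-measure, and so are dense in $\cR_0$. We may therefore approximate a point of $\cR$ by dilates of such points, apply (d) to them, and pass to the limit using (S1).
\end{proof}

\section{Planar domains}
\label{sec:plane}

We now show that $\cR$ contains the graph of an isometry. As in Section~\ref{sec:finite}, we first find the isometry locally and then extend it. Given an isometry $\tau$ with linear part $A$, we write
\begin{displaymath}
	\cG^\tau:=\{(x,\xi):(x,\xi,\tau x,A\xi)\in\cR\},\qquad \cG^\tau_x:=\{\xi:(x,\xi)\in\cG^\tau\}.
\end{displaymath}
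Each $\cG^\tau_x$ is closed and invariant under real dilations. Replacing $\Omega_2$ by $\tau^{-1}(\Omega_2)$, we may always assume that a given $\tau$ is the identity; we then omit the superscript.

\begin{lemma}
\label{lem:local}
Let $\xi,v_1,\dots,v_{d-1}$ be a basis of $\R^d$, and let $S$ be a neighbourhood of $0$ in $\R^{d-1}$. Suppose that
\begin{displaymath}
	\Big(x,\ \xi+\sum_js_jv_j,\ y,\ \eta+\sum_js_jv_j'\Big)\in\cR\qquad\text{for all } s\in S.
\end{displaymath}
Then there is an isometry $\tau$ such that $\cG^\tau_x$ is a neighbourhood of $\xi$. If $S=\R^{d-1}$, then $\cG^\tau_x=\R^d$.
\end{lemma}

\begin{proof}
Define a linear map by $A\xi=\eta$ and $Av_j=v_j'$. By Proposition~\ref{prop:relation}(b), $(x,\zeta,y,A\zeta)\in\cR$ for all multiples $\zeta$ of the vectors $\xi+\sum s_jv_j$, $s\in S$. These fill a neighbourhood of $\xi$, and a dense set if $S=\R^{d-1}$. By (a), $|A\zeta|=|\zeta|$ on an open set, so $A$ is orthogonal. Take $\tau(x'):=y+A(x'-x)$.
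\end{proof}

Straight rays from $x$ reach only a part of the domain. To reach the rest, we let a minimisation problem select broken rays which are deflected only in the directions that Proposition~\ref{prop:relation}(d) allows.

\begin{lemma}
\label{lem:global}
If $\cG^\tau_{x_0}=\R^d$ for a single point $x_0\in\Omega_1$, then $\tau(\Omega_1)=\Omega_2$.
\end{lemma}

\begin{proof}
1. Assume that $\tau$ is the identity. Fix $x_*\in\Omega_1$ and a path of finite length $\ell$ from $x_0$ to $x_*$ in $\Omega_1$. Choose $r>0$ such that $\delta_1>r$ on the path. Let $V_i$ be the square of the eikonal $\rho_r$ of $\Omega_i$, and define
\begin{displaymath}
	S_1(x):=\tfrac12|x-x_0|^2,\qquad S_{k+1}(x):=\min_{x'\in\R^d}\Big(S_k(x')+V_1(x')+\tfrac12|x-x'|^2\Big).
\end{displaymath}
Each $S_k$ is non-negative and semiconcave, and $O_k:=\{S_k<r^2/8\}$ is open. We claim that for each $x\in O_k$ we have $x\in\Omega_1$ and $\cG_x\neq\emptyset$, and that $\nabla S_k(x)\in\cG_x$ whenever this gradient exists.

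2. For $k=1$ we have $|x-x_0|<r/2$, so $x-x_0\in\cG_x$ by Proposition~\ref{prop:relation}(c). Assume the claim for $k$. By (a), $V_1=V_2$ on the open set $O_k$. Let $x\in O_{k+1}$, and let $x'$ be a minimiser in the definition of $S_{k+1}(x)$. All three terms are then smaller than $r^2/8$. Hence $x'\in O_k$, $\delta_1(x')>r/2$ and $|x-x'|<r/2$; in particular, $[x',x]\subset\Omega_1$. By (S2), both $S_k$ and $V_1$ are differentiable at $x'$, and
\begin{displaymath}
	x-x'=\nabla S_k(x')+\nabla V_1(x').
\end{displaymath}
Now $\nabla S_k(x')\in\cG_{x'}$ by assumption, and $\nabla V_2(x')=\nabla V_1(x')$. So (d) gives $x-x'\in\cG_{x'}$, and (c) gives $x-x'\in\cG_x$. Finally, the function $S_k(x')+V_1(x')+\frac12|\cdot-x'|^2$ touches $S_{k+1}$ from above at $x$. Thus $\nabla S_{k+1}(x)=x-x'$ if this gradient exists, which proves the claim.

3. Since $V_1$ vanishes on the path, dividing it into $k$ equal parts shows that $S_k(x_*)\leq\ell^2/(2k)$. So $x_*\in O_k$ for large $k$, and $\delta_2(x_*)=\delta_1(x_*)$ by (a). As $x_*$ was arbitrary, Lemma~\ref{lem:boundary} applies.
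\end{proof}

\begin{theorem}
\label{thm:rank}
Suppose there are $d-1$ eikonals of $\Omega_1$ whose gradients are linearly independent on a subset of $\Omega_1$ of positive measure. Then $\Omega_1$ and $\Omega_2$ are congruent. In particular, they are always congruent if $d=2$.
\end{theorem}

\begin{proof}
The gradient of a Lipschitz function vanishes almost everywhere on its zero set. So the squares $\psi_1^1,\dots,\psi_1^{d-1}$ of these eikonals also have independent gradients on a set of positive measure. By Proposition~\ref{prop:relation}(e), there is $(x,\xi,y,\eta)\in\cR$ such that $\xi$ and the vectors $\nabla\psi_1^j(x)$ form a basis, and all the corresponding functions $\psi_2^j$ are differentiable at $y$. Repeated use of (d) shows that Lemma~\ref{lem:local} applies with $S=\R^{d-1}$. Lemma~\ref{lem:global} now gives the congruence. If $d=2$, the single eikonal $\delta_1$ will do, since $|\nabla\delta_1|=1$ almost everywhere in $\Omega_1$.
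\end{proof}

This proves case (1) of Theorem~\ref{thm:main}.

\section{Smooth domains in three dimensions}
\label{sec:space}

In this section $d=3$ and both boundaries are of class $C^\infty$. We need a second direction of deflection, and the eikonals need not provide one, as a thin shell of constant width shows. We will obtain it from the curvature of the boundary.

Choose $\varepsilon>0$ such that the collars $C_i:=\{0<\delta_i<\varepsilon\}$ are parametrised by normal coordinates. On either collar put $n:=\nabla\delta$ and $B:=\nabla^2\delta$. Differentiating $|n|^2=1$ gives $Bn=0$ and $\partial_nB=-B^2$. The eigenvalues $k_-\leq k_+$ of $B$ on $n^\perp$ are the principal curvatures of the level surfaces of $\delta$. Where they differ, we let $e_\pm$ be local unit eigenvector fields, and write $\xi_\pm:=\xi\cdot e_\pm$ and $\partial_\pm:=e_\pm\cdot\nabla$. By a \emph{curvature invariant} we mean one of the seven functions
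\begin{displaymath}
	k_a,\qquad(\partial_ak_b)^2\quad(a,b\in\{+,-\}),\qquad u:=k_+k_-(k_+-k_-)^2.
\end{displaymath}

\begin{lemma}
\label{lem:curvature}
Let $(x,\xi,y,\eta)\in\cR$ with $x\in C_1$, $k_+(x)\neq k_-(x)$ and $\xi_+\xi_-\neq0$. Then $k_+(y)\neq k_-(y)$, and for every curvature invariant $f$ and all small $|s|$,
\begin{displaymath}
	(x,\xi+s\nabla f_1(x),y,\eta+s\nabla f_2(y))\in\cR.
\end{displaymath}
\end{lemma}

\begin{proof}
1. We recall a theorem of Bony \cite{Bony}. The local flow of a smooth vector field $X$ preserves a closed set $F$ if and only if $X(p)\perp q-p$ whenever $p$ is a point of $F$ nearest to $q$. The criterion is local, linear and pointwise on $F$. Such fields therefore form a $C^\infty$-module. They are also closed under Lie brackets, since they are closed under pull-back by each other's flows.

Let $H_a:=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi$ and $\{a,b\}:=H_ab$. Call a pair of smooth functions $a_i$ on open sets $O_i\subset C_i\times\R^3$ \emph{admissible} if $a_1=a_2$ on $\cR\cap(O_1\times O_2)$ and the local flow of $(H_{a_1},H_{a_2})$ preserves this set. Poisson brackets of admissible pairs are admissible: they agree on $\cR$ because $b_1-b_2$ vanishes along the flow, and their vector field is a Lie bracket. Smooth functions of admissible pairs are admissible too, by the chain rule and the module property.

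2. By Proposition~\ref{prop:relation}, $E:=|\xi|^2/2$ and $\delta$ are admissible on the collars. Hence so are $p:=\{E,\delta\}=\xi\cdot n$, $m_0:=2E-p^2$, and $m_j:=\langle B^j\xi,\xi\rangle$ for all $j\geq1$, because
\begin{displaymath}
	m_1=\{E,p\},\qquad\{p,m_j\}=-(j+2)m_{j+1}.
\end{displaymath}
We have $m_j=k_+^j\xi_+^2+k_-^j\xi_-^2$ for $j\geq0$, and thus
\begin{displaymath}
	J:=m_0m_2-m_1^2=(k_+-k_-)^2\xi_+^2\xi_-^2.
\end{displaymath}
So $J>0$ at $(x,\xi)$, and therefore also at $(y,\eta)$. On the sets $\{J>0\}$,
\begin{displaymath}
	k_++k_-=\frac{m_0m_3-m_1m_2}{J},\quad k_+k_-=\frac{m_1m_3-m_2^2}{J},\quad
	\xi_\pm^2=\frac{m_1-k_\mp m_0}{k_\pm-k_\mp},\quad(\partial_ak_b)^2=\frac{\{\xi_a^2,k_b\}^2}{4\xi_a^2}.
\end{displaymath}
Hence every curvature invariant $f$ is admissible there. As $f$ depends only on position, the flow of $H_f$ is $(x,\xi)\mapsto(x,\xi-s\nabla f(x))$.
\end{proof}

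We next find a region where these invariants supply the missing direction.

\begin{lemma}
\label{lem:patch}
Suppose some component $\Sigma$ of $\partial\Omega_1$ is not a round sphere. Then there is a ball $Q_0\subset C_1$ on which $u>0$, with the following property. For all $x\in Q_0$ and all $\xi$ with $\xi_+\xi_-\neq0$, there is a curvature invariant $f$ such that $\xi,n(x),\nabla f(x)$ is a basis.
\end{lemma}

\begin{proof}
1. Let $\Sigma'\subset C_1$ be a parallel surface of $\Sigma$; it is not a round sphere. By compactness, the set $\{k_+k_->0\}\subset\Sigma'$ is non-empty. If $u$ vanished on it, then each of its components would be totally umbilic, thus of constant curvature, and thus closed; so $\Sigma'$ would be a round sphere. Hence $u>0$ somewhere on $\Sigma'$. Also $u\leq0$ somewhere, since otherwise $\Sigma'$ would have positive Euler characteristic and carry the line field of $e_+$.

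By Sard's theorem, the smooth function $u|_{\Sigma'}$ attains a positive regular value. By compactness, nearby values are regular on nearby parallel surfaces. We obtain a non-empty open set $Q_1\subset\{u>0\}$ on which $n$ and $\nabla u$ are independent, and which is a union of closed level curves $\Gamma$ of $(\delta,u)$.

2. Suppose some invariant $f$ is not constant along some $\Gamma$. Then $n,\nabla u,\nabla f$ are independent on a ball $Q_0\subset Q_1$. For each $\xi\notin\R n$, one of $u$ and $f$ has the required property.

3. Otherwise $k_a$ and $\partial_ak_b$ are constant along each $\Gamma$, in a continuous frame $e_+,e_-,n$. Then so are $\partial_\pm u$, and hence so are the components of the unit tangent of $\Gamma$. The Codazzi equations read
\begin{displaymath}
	(k_+-k_-)\,\partial_+e_+\cdot e_-=\partial_-k_+,\qquad(k_+-k_-)\,\partial_-e_+\cdot e_-=\partial_+k_-.
\end{displaymath}
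Together with $\partial_\pm n=k_\pm e_\pm$, they show that the frame satisfies a differential equation with constant coefficients along $\Gamma$. So the frame is an orbit of a one-parameter group of rigid motions. As $\Gamma$ is bounded, this is a group of rotations about an axis.

Being orthogonal to the circle $\Gamma$, the vector $n$ lies in a plane through the axis, so its derivative along $\Gamma$ is tangent to $\Gamma$. Thus $\Gamma$ is a line of curvature. Consequently, at each point of $Q_1$, the vectors $n$ and $\nabla u$ span the same plane as $n$ and one of $e_\pm$. We may take $f=u$ and any ball $Q_0\subset Q_1$.
\end{proof}

The last lemma will dispose of boundaries made of spheres.

\begin{lemma}
\label{lem:spheres}
Suppose all components of $\partial\Omega_1$ are round spheres, and $\Omega_1$ does not satisfy the assumption of Theorem~\ref{thm:rank}. Then $\Omega_1$ is a ball or the region between two concentric spheres.
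\end{lemma}

\begin{proof}
Let $R:=\max\delta$, and let $\Sigma$ be a boundary component touched by an inscribed ball of radius $R$. Fix $r<R$. By assumption $\nabla\rho_r$ is parallel to $\nabla\delta$ almost everywhere, so on the collar of $\Sigma$ the function $\rho_r$ depends only on $\delta$. On the normal at the point of contact, $\rho_r=r-\delta$ for small $\delta$. Hence this holds on every normal to $\Sigma$.

So if $\sigma\in\Sigma$ and $t>0$ is small, there is a point $w$ with $\delta(w)\geq r$ at distance $r-t$ from $\sigma+tn(\sigma)$. The triangle inequality forces $w=\sigma+rn(\sigma)$. Letting $r\to R$, we see that $\Omega_1$ contains all the balls $B(\sigma+Rn(\sigma),R)$, $\sigma\in\Sigma$.

If $\Sigma$ is the outer sphere and has radius at most $2R$, then $\Omega_1$ is the ball it bounds, by regularity in topology. Otherwise these balls fill a shell of width $2R$. Each point $\sigma+2Rn(\sigma)$ lies in $\partial\Omega_1$, since otherwise $\delta$ would exceed $R$ just beyond $\sigma+Rn(\sigma)$. By connectedness, $\Omega_1$ is this shell.
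\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (2)]
1. Suppose first that all boundary components of both domains are round spheres. By Theorem~\ref{thm:rank} and Lemma~\ref{lem:spheres}, applied to $U$ and to $U^{-1}$, we may assume that each domain is a ball or a concentric shell. They have the same volume by Proposition~\ref{prop:forms}, and the same inradius by Proposition~\ref{prop:layers}. For a fixed inradius, the volume of a shell increases strictly with its inner radius and exceeds that of the ball. So the domains are congruent.

2. We may now assume that $\Omega_1$ is as in Lemma~\ref{lem:patch}. By Proposition~\ref{prop:relation}(e), there is $(x_0,\xi,y,\eta)\in\cR$ with $x_0\in Q_0$ and $\xi_+\xi_-\neq0$. We choose the frame on $Q_0$ such that $\xi_+\xi_->0$. By Lemma~\ref{lem:curvature} and Proposition~\ref{prop:relation}(d), Lemma~\ref{lem:local} applies with $v_1=\nabla f(x_0)$ and $v_2=n(x_0)$, for a suitable invariant $f$. Normalising the resulting isometry to be the identity, we obtain that $\cG_{x_0}$ is a neighbourhood of $\xi$.

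By (b) and (c), there is a small ball $Q\subset Q_0$, centred at $x_0+t\xi$ for some small $t>0$, such that for each $x\in Q$ the vector $\zeta=x-x_0$ lies in $\cG_x$ and satisfies $\zeta_+\zeta_->0$. By (a), $\delta_1=\delta_2$ on $Q$. So the normals and the curvature invariants of the two domains agree on $Q$.

3. Fix $x\in Q$. Suppose $\zeta\in\cG_x$ and $\zeta_+\zeta_-\neq0$, and choose $f$ as in Lemma~\ref{lem:patch}. Then $\cG_x$ contains all multiples of $\zeta+s_1\nabla f(x)+s_2n(x)$ for small $s_1,s_2$, and these fill a neighbourhood of $\zeta$. Thus $\cG_x$ is both open and closed relative to $\{\zeta_+\zeta_-\neq0\}$. It is also symmetric under $\zeta\mapsto-\zeta$. Therefore $\cG_x$ contains the whole of $\{\zeta_+\zeta_-\geq0\}$, and it equals $\R^3$ as soon as it contains one vector with $\zeta_+\zeta_-<0$.

4. Since $k_+k_-\neq0$, the frame $e_\pm$ is not parallel along the level surfaces in $Q$. So at some $x\in Q$ one of the numbers $\partial_+e_-\cdot e_+$ and $\partial_-e_+\cdot e_-$ is non-zero; say the first, the other case being symmetric. Let $\zeta:=e_+(x)\in\cG_x$. By (c), $\zeta\in\cG_{x+t\zeta}$ for small $|t|$. The function $t\mapsto\zeta\cdot e_-(x+t\zeta)$ changes sign at $t=0$, while $\zeta\cdot e_+(x+t\zeta)$ stays positive. Hence at some point $x'=x+t\zeta\in Q$ we have $\zeta_+\zeta_-<0$. By Step 3, $\cG_{x'}=\R^3$, and Lemma~\ref{lem:global} completes the proof.
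\end{proof}

We finish by returning to Kac' problem. The following is immediate from Theorem~\ref{thm:main} and Proposition~\ref{prop:forms}.

\begin{corollary}
\label{cor:kac}
Let $\Omega_1,\Omega_2$ be domains as in case (1), (2) or (3) of Theorem~\ref{thm:main}. Then each of the following conditions implies that they are congruent.
\begin{itemize}
\item[(a)] They have the same Dirichlet eigenvalues and, for some choice of orthonormal bases of eigenfunctions, the Fourier coefficients of the square integrable harmonic functions form the same subspace of $\ell^2$.
\item[(b)] They are Lipschitz, and one bounded invertible operator $L^2(\Omega_1)\to L^2(\Omega_2)$ intertwines their Laplacians for two different boundary conditions among Dirichlet, Neumann and Robin with constant parameter.
\end{itemize}
\end{corollary}

\end{document}
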